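# Attractors of direct products: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minkov and Shilin proved that the Milnor, statistical and minimal attractors of the square of a smooth flow can be smaller than the squares of the corresponding attractors of the flow. They also proved that the global physical measure of the square need not be the square of the global physical measure. We obtain all four statements from one explicitly solvable vector field, on every closed connected manifold of dimension at least two. A separate short argument recovers their examples of codimension 1 and 3, and their theorem on products of two different modified Bowen examples.

## 1. Definitions and results

Let $\varphi$ be a smooth flow or semiflow on a compact phase space $M$ with normalized Lebesgue measure. For an open set $U$, let $I_T^U(p)$ be the fraction of times $t\in[0,T]$ with $\varphi^t p\in U$.

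- The *Milnor attractor* $A_{\rm Mil}$ is the smallest closed set containing $\omega(p)$ for almost every $p$.
- The *statistical attractor* $A_{\rm stat}$ is the complement of the union of all open $U$ with $I_T^U\to0$ almost everywhere.
- The *minimal attractor* $A_{\min}$ is defined in the same way, with convergence in measure.

The definitions give $A_{\min}\subset A_{\rm stat}\subset A_{\rm Mil}$. They also give $A(\varphi\times\tilde\varphi)\subset A(\varphi)\times A(\tilde\varphi)$ for each of the three types.

A probability measure $\kappa$ is the *global physical measure* if $\frac1T\int_0^T\delta_{\varphi^tp}\,dt\to\kappa$ weakly for almost every $p$. By dominated convergence it is then also the *global natural measure*: $\frac1T\int_0^T\varphi^t_*\mu\,dt\to\kappa$ for every absolutely continuous probability measure $\mu$.

### Previous results

Ashwin and Field [AF] conjectured that the Milnor attractor of a product of two attracting saddle loops is smaller than the product of the loops. Agarwal, Rodrigues and Field [ARF] proved this for attracting polycycles of hyperbolic saddles. Minkov and Shilin [MS] proved the following, where $\Phi=\varphi\times\varphi$.

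1. On the annulus, and on every closed connected manifold of dimension at least two, there is a smooth flow with $A_{\min}(\Phi)\subsetneq A_{\min}(\varphi)^2$. Both $\varphi$ and $\Phi$ have global physical and natural measures, and $\mu_\Phi\ne\mu_\varphi\times\mu_\varphi$ [MS, §7]. (Connectedness is implicit there, and is necessary.)
2. On $S^2$, a saddle loop (codimension 1) gives strict inclusion for $A_{\rm Mil}$ [MS, §4]. The modified Bowen example (codimension 3) gives it for both $A_{\rm Mil}$ and $A_{\rm stat}$ [MS, §3]. The latter proof rests on a lemma of Kleptsyn [K].
3. The Milnor and statistical attractors of a product of two arbitrary modified Bowen examples are those listed in Theorem 2 below [MS, §6].

I know of no later simplification of these proofs.

### What is new

**Theorem 1.** *Let $M$ be the closed annulus or a closed connected manifold of dimension $d\ge2$. There are a $C^\infty$ flow $\varphi$ on $M$ and an embedded circle $C\subset M$, with normalized angular measure $m$, such that:*

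*(a) $m$ is the global physical and natural measure of $\varphi$, and all three attractors of $\varphi$ equal $C$;*

*(b) the image $m_\Delta$ of $m$ under $p\mapsto(p,p)$ is the global physical and natural measure of $\Phi$, and all three attractors of $\Phi$ equal the diagonal of $C\times C$.*

*In particular, $m_\Delta\neq m\times m$, and $A(\Phi)\subsetneq A(\varphi)^2$ for all three types of attractor.*

This contains result 1 and treats the three attractors with a single flow. The underlying mechanism comes from [MS]: orbits descend very slowly to a circle of fixed points while following a moving sink. In [MS] the sink switches between two positions on a schedule of blocks. This requires estimates of transition times and alternating sums, a second argument for pairs of orbits, and a gluing construction. Here the sink rotates rigidly, so the equations decouple. Almost all orbits are then asymptotic to *the same parametrized curve*, and the square needs no separate analysis.

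Section 3 proves results 2 and 3 together. One Borel–Cantelli estimate replaces Kleptsyn's lemma and the separation arguments of [MS, §§4, 6].

No result of [MS], [K], [AF] or [ARF] is used. The complementary theorem of [MS, §5], that there are no statistical examples in codimension at most two, is not considered here.

## 2. Proof of Theorem 1

### Step 1. The vector field

Let $N=(\mathbb R/2\pi\mathbb Z)\times\mathbb R\times\mathbb R^{d-2}$, with coordinates $(\theta,z,w)$, and let $C=\{z=0,\ w=0\}$. Write $s=z^{-2}$ and define a vector field $V$ by

$$
\dot\theta=e^{-s}\bigl(2s-\sin(\theta-s^2)\bigr),\qquad
\dot z=-\tfrac12z^3e^{-s},\qquad \dot w=-w, \tag{1}
$$

with $\dot\theta=\dot z=0$ on $\{z=0\}$. As $z\to0$, each partial derivative of the first two components is $O(|z|^{-j}e^{-1/z^2})$ for some $j$. Hence $V$ is $C^\infty$.

For $z\neq0$ put $\psi=\theta-s^2$. The first two equations become

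$$
\dot s=e^{-s},\qquad \frac{d\psi}{ds}=-\sin\psi .
$$

Thus $s=\log(t+a)$ for a constant $a$, and $\psi\to0 \pmod{2\pi}$ unless $\psi\equiv\pi$. So for almost every initial point,

$$
\theta(t)=\log^2(t+a)+o(1),\qquad z(t)\to0,\qquad w(t)\to0 .
$$

Let $\gamma(t)=(\log^2t,0,0)\in C$ for $t\geq 1$. The speed of $\gamma$ tends to zero, so $\operatorname{dist}(\gamma(t+a),\gamma(t))\to0$ for every $a$. Therefore the flow of $V$ satisfies

$$
\operatorname{dist}\bigl(\varphi^tp,\gamma(t)\bigr)\to0\qquad\text{for almost every }p. \tag{2}
$$

### Step 2. Transfer to $M$

The manifold $M$ contains an open set of full measure diffeomorphic to $N$. For the annulus, take the interior. For $S^2$, remove two points. In general, take a Morse function with exactly one local minimum, which exists on every closed connected manifold [Ma, Ch. 3]. The basin of the minimum under the downward gradient flow is diffeomorphic to $\mathbb R^d$. Its complement is a finite union of stable manifolds of lower dimension. Removing a subspace of codimension two from $\mathbb R^d$ leaves a copy of $N$.

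Identify this open set with $N$. Take a locally finite smooth partition of unity $(\chi_j)_{j\ge0}$ on $N$, with compact supports and with $\chi_0=1$ near $C$. Choose $\varepsilon_j>0$ with $\varepsilon_j\|\chi_jV\|_{C^j(M)}\le2^{-j}$, and set

$$\rho=\chi_0+\sum_{j\ge1}\varepsilon_j\chi_j .$$

Then $\rho V$, extended by zero, is a $C^\infty$ vector field on $M$. Let $\varphi$ be its flow.

Since $\rho>0$ on $N$, this flow traverses the same forward orbits in $N$ as $V$. Since $\rho=1$ near $C$, each of these orbits eventually differs from the $V$-orbit only by a constant time shift. So (2) still holds.

### Step 3. The curve $\gamma$ is equidistributed on $C$

For an integer $k\ne0$,

$$
\frac{d}{dt}\left(\frac{t}{\log t}\,e^{ik\log^2t}\right)=2ik\,e^{ik\log^2t}+O\!\left(\frac1{\log t}\right).
$$

Integrating gives $\frac1T\int_2^Te^{ik\log^2t}\,dt\to0$. Trigonometric polynomials are dense among continuous functions on the circle, so

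$$
\frac1T\int_2^T\delta_{\gamma(t)}\,dt\to m. \tag{3}
$$

### Step 4. Conclusion

By (2), almost every orbit of $\varphi$ is asymptotic to $\gamma(t)$, and almost every orbit of $\Phi$ is asymptotic to $(\gamma(t),\gamma(t))$. By (3) and uniform continuity of test functions, the global physical measures are $m$ and $m_\Delta$.

Consider either flow, and call its physical measure $\kappa$. Almost every orbit approaches $\operatorname{supp}\kappa$, so $A_{\rm Mil}\subset\operatorname{supp}\kappa$. If an open set $U$ meets $\operatorname{supp}\kappa$, then $\liminf I_T^U\ge\kappa(U)>0$ almost everywhere, so $I_T^U$ does not tend to zero in measure. Hence

$$\operatorname{supp}\kappa\subset A_{\min}\subset A_{\rm stat}\subset A_{\rm Mil}\subset\operatorname{supp}\kappa .\qquad\blacksquare$$

**Remark.** The same proof gives the two-atom measures of the example in [MS]. In (1), replace $s^2$ by $h(s)=\arctan(s\sin s^2)$ and $2s$ by $h'(s)$. All derivatives of $h$ grow at most polynomially, so Steps 1 and 2 hold with $\gamma(t)=(h(\log t),0,0)$. By Step 3, each of the conditions $\pm\sin(\log^2t)>\varepsilon$ holds on a set of times of density $\frac12-O(\varepsilon)$. Along these sets, $h(\log t)\to\pm\pi/2$. So the global physical measures are $\frac12(\delta_L+\delta_R)$ and $\frac12(\delta_{(L,L)}+\delta_{(R,R)})$, where $L,R\in C$ have angles $\mp\pi/2$.

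## 3. The examples of finite codimension

Consider a $C^\infty$ planar flow with a polycycle $\Gamma$ of one of two types.

- **Loop.** $\Gamma$ is a separatrix loop of a saddle $A$ with eigenvalues $\lambda>0$ and $-\nu\lambda$, where $\nu>1$.
- **Bowen** (the modified Bowen example). $\Gamma$ consists of a contracting saddle-node $A$ of multiplicity two, a hyperbolic saddle $B$, and two connections. The connections bound a hyperbolic sector at each of the two points, on the same side of $\Gamma$.

Let $X$ be a closed, forward invariant, one-sided neighbourhood of $\Gamma$ in which every orbit outside $\Gamma$ spirals onto $\Gamma$. On $X$ we have $A_{\rm Mil}(\varphi)=\Gamma$. Tildes denote the corresponding objects for a second flow.

**Theorem 2.** *Let $\varphi$ and $\tilde\varphi$ be any two flows of the same type, restricted to $X$ and $\tilde X$. Then*

$$A_{\rm Mil}(\varphi\times\tilde\varphi)=\Omega:=(\Gamma\times\{\tilde A\})\cup(\{A\}\times\tilde\Gamma).$$

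*In the Bowen case, moreover, $A_{\rm stat}(\varphi)=\{A,B\}$ and*

$$A_{\rm stat}(\varphi\times\tilde\varphi)=\{(A,\tilde A),(A,\tilde B),(B,\tilde A)\}.$$

We use two classical local normal forms, which are also used in [MS].

- Near a hyperbolic saddle of a smooth planar flow there is a $C^1$ chart in which the flow is $\dot x=\lambda x$, $\dot y=-\nu\lambda y$, with $\lambda,\nu>0$ (Hartman [H]; see also [N]).
- Near a contracting saddle-node of multiplicity two there is a $C^1$ chart in which the field is a positive continuous multiple of $f(x)\partial_x-y\partial_y$, with $f$ smooth and $f(x)\asymp x^2$ [IY].

Here $\asymp$ means that the ratio stays between two positive constants.

Logarithmic coordinates in which the return map expands appear in [MS]. Bounding the measure of near-coincidences of passage times is in the spirit of [ARF].

### Step 1. The return map expands

Scale the charts so that orbits near $\Gamma$ in $X$ pass each singular point through the square $[0,1]^2$. An orbit entering at $(e^{-u},1)$ leaves at a point $(1,e^{-D(u)})$. For large $u$, direct integration gives the following.

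- At a saddle, $D(u)=\nu u$, and the passage takes time $u/\lambda$.
- At the saddle-node, $D(u)=\int_{e^{-u}}^1dx/f(x)$. Hence $D(u)$, $D'(u)$ and the passage time are all $\asymp e^u$.

For fixed $\delta>0$, it takes bounded time for $y$ to fall from $1$ to $\delta$, and for $x$ to rise from $\delta$ to $1$. So each passage stays in any given neighbourhood of the singular point, except for a bounded time at its beginning and end.

The transition from an exit side to the next entrance side takes bounded time and is a $C^1$ diffeomorphism fixing $0$. In the logarithmic coordinate it is therefore $u\mapsto u+O(1)$, with derivative tending to $1$.

Let $F$ be the return map, in the coordinate $u$, to the entrance side at $A$. In the loop case, $F(u)=\nu u+O(1)$ and $F'\to\nu>1$. In the Bowen case, $F'\to\infty$. In both cases there are $q>1$ and $u_*>0$ such that

$$
F'(u)\ge q,\quad F(u)\ge qu\qquad\text{on }\Sigma=\{u>u_*\}. \tag{4}
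$$

We take the same $q$ and $u_*$ for both flows.

### Step 2. The times spent away from $A$

Every orbit in $X\setminus\Gamma$ meets $\Sigma$. Fix such an orbit and one of its crossings $u\in\Sigma$. Put $u_n=F^n(u)$, and let $T_n$ be the time of the crossing $u_n$. By (4), $u_{n+1}-u_n\to\infty$.

**Claim.** *For every neighbourhood $U$ of $A$ there is a constant $K$, depending on the orbit, with the following property. Each sufficiently large time $t$ at which the orbit is outside $U$ satisfies, for some $n\ge1$,*

$$
|t-cu_n|\le Kn\quad\text{(loop)},\qquad\qquad|\log t-u_n|\le K\quad\text{(Bowen)}. \tag{5}
$$

*Here $c=1/(\lambda(\nu-1))$.*

In the loop case,

$$T_{n+1}-T_n=u_n/\lambda+O(1)=c(u_{n+1}-u_n)+O(1).$$

Summing gives $T_n=cu_n+O(n)$. The orbit is outside $U$ only within bounded time of some $T_n$, so (5) follows.

In the Bowen case, the passage at $A$ starting at time $T_n$ lasts $\asymp e^{u_n}$. It delivers the orbit to the square at $B$ with logarithmic coordinate $\asymp e^{u_n}$. So the passage at $B$ also lasts $\asymp e^{u_n}$, and summing gives $T_{n+1}\asymp e^{u_n}$. Suppose the orbit is outside $U$ at a time $t\in[T_n,T_{n+1}]$. Either $t=T_n+O(1)\asymp e^{u_{n-1}}$, or the passage at $A$ is over up to a bounded time, and then $t\asymp e^{u_n}$. This proves the claim.

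In the Bowen case these estimates also show that every neighbourhood of $A$ or of $B$ is visited with positive upper density. The time spent outside a neighbourhood of $\{A,B\}$ before $T_{n+1}$ is $O(n)=o(T_n)$. Hence $A_{\rm stat}(\varphi)=\{A,B\}$.

### Step 3. Typical orbits are eventually never away together

Put $c=\tilde c=1$ in the Bowen case. For a bounded interval $J\subset(u_*,\infty)$, let

$$E_{n,k}=\{(u,\tilde u)\in J^2:\ |cF^n(u)-\tilde c\tilde F^k(\tilde u)|\le(n+k)^2\}.$$

By (4), $(F^n)'\ge q^n$ and $(\tilde F^k)'\ge q^k$. Apply Fubini's theorem, integrating first in $u$ if $n\ge k$ and first in $\tilde u$ otherwise. This gives

$$\operatorname{Leb}(E_{n,k})\le \mathrm{const}\cdot(n+k)^2q^{-\max(n,k)} .$$

The right side is summable over $(n,k)$. By the Borel–Cantelli lemma, almost every $(u,\tilde u)\in\Sigma\times\tilde\Sigma$ satisfies

$$
|cu_n-\tilde c\tilde u_k|>(n+k)^2\quad\text{for all but finitely many }(n,k). \tag{6}
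$$

The map $(u,\tilde u,t,\tilde t)\mapsto(\varphi^tu,\tilde\varphi^{\tilde t}\tilde u)$ is a $C^1$ map between four-dimensional manifolds, so it takes null sets to null sets. Hence (6) holds for the orbits of almost every pair in $X\times\tilde X$.

Fix such a pair and neighbourhoods $U\ni A$, $\tilde U\ni\tilde A$. Take $K$ in (5) valid for both orbits. Suppose the orbits are simultaneously outside $U$ and $\tilde U$ at arbitrarily large times. Then (5) gives $|cu_n-\tilde c\tilde u_k|\le K(n+k)$ with $n$ and $k$ arbitrarily large, contradicting (6). Therefore

$$
\text{for all large }t,\text{ the first orbit is in }U\text{ or the second is in }\tilde U. \tag{7}
$$

### Step 4. The attractors

By (7), the $\omega$-limit set of the pair lies in $\Omega$. By compactness it projects onto $\Gamma$ and onto $\tilde\Gamma$, so it contains $\Omega\setminus\{(A,\tilde A)\}$. Being closed, it equals $\Omega$. This gives the Milnor attractor.

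In the Bowen case, the statistical attractor lies in $\Omega\cap(\{A,B\}\times\{\tilde A,\tilde B\})$, which is the stated three-point set. By Step 2 and (7), every neighbourhood of $(B,\tilde A)$ or of $(A,\tilde B)$ is visited with positive upper density.

For $(A,\tilde A)$, consider the times with $u_n+K<\log t<u_n+K+1$, where $n$ is large. Then $\log t$ is at distance greater than $K$ from every $u_j$, because $u_{n+1}-u_n\to\infty$. By (6), the same is true for every $\tilde u_k$. So by (5) the pair is in $U\times\tilde U$ at all these times, and they have upper density at least $1-e^{-1}$. Thus all three points belong to the statistical attractor. $\blacksquare$

**Corollary.** *There is a smooth flow on $S^2$ of codimension 1, with a saddle loop, for which $A_{\rm Mil}(\Phi)\subsetneq A_{\rm Mil}(\varphi)^2$. There is a smooth flow on $S^2$ of codimension 3, a modified Bowen example, for which the inclusion is strict for both $A_{\rm Mil}$ and $A_{\rm stat}$.*

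*Proof.* Take the standard phase portrait containing $\Gamma$. It has one hyperbolic source on each side of $\Gamma$, one hyperbolic sink $S$ on the side opposite to $X$, and no cycles. The unused outgoing separatrix of the saddle tends to $S$. The only degeneracies are the loop in the first case, and the saddle-node and the two connections in the second.

Almost every orbit enters $X\setminus\Gamma$ or converges to $S$ or $A$. By Theorem 2,

$$A_{\rm stat}(\Phi)\subset A_{\rm Mil}(\Phi)\subset(\{A,S\}\times S^2)\cup(S^2\times\{A,S\}).$$

The right side does not contain $(p,p)$ for any $p\in\Gamma\setminus\{A\}$. But $\Gamma\subset A_{\rm Mil}(\varphi)$, and in the Bowen case $B\in A_{\rm stat}(\varphi)$. $\blacksquare$
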